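# Weak reflection in time and the failure of backward uniqueness in the octant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known examples of a bounded solution of the heat equation in a cone that vanishes at a finite time require the cone to lie in an acute wedge. We show that such solutions exist in the octant of $\mathbb R^3$, and even in trihedral cones whose dihedral angles are all obtuse. The construction resembles the weak reflection principle of Bayraktar and Nadtochiy, but the barrier is the terminal time and the Bromwich contour is replaced by a branching family of analytic discs. We also give necessary and sufficient conditions for a conic neighborhood of a convex cone to carry a harmonic function with a prescribed order of decay, or a bounded solution of the heat equation with compact support in time.

## 1. Introduction

### 1.1. Backward uniqueness and the planar counterexample

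Consider the heat equation
$$\partial_tu=\Delta u \tag{1}$$
in an open set $\Omega\subset\mathbb R^n$, with no condition on $\partial\Omega$. We say that $\Omega$ has *backward uniqueness* if every bounded solution on $(0,T]\times\Omega$ with $u(T,\cdot)=0$ vanishes identically. In terms of control theory, no nonzero temperature profile can then be brought to rest by a bounded boundary control. The property holds in a half-space, and this is a key step in the regularity theorem of Escauriaza, Seregin and Šverák for the Navier–Stokes equations [4]. Cones arise in the same way at the corners of a domain [8].

Escauriaza discovered that the property fails in every acute wedge (see [8]). The following proof of this fact is the model for our construction. Solutions may be complex-valued, and the dot product on $\mathbb C^n$ is bilinear. Let $a>0$, $\nu=(\sinh a,\,i\cosh a)$ and $K=\{|x_2|<x_1\tanh a\}$. Since $\nu\cdot\nu=-1$, the modes
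$$E_\lambda(t,x)=\exp\big(\lambda(T-t)-\sqrt\lambda\,\nu\cdot x\big),\qquad \operatorname{Re}\lambda\ge0,$$
solve (1). Fix $\lambda_0>0$ and define the Bromwich integral
$$v(t,x)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}E_\lambda(t,x)\,\frac{2\lambda_0\,d\lambda}{\lambda_0^2-\lambda^2}. \tag{2}$$
Three properties of the modes matter:

- *Spatial bound:* $\operatorname{Re}(\sqrt\lambda\,\nu\cdot x)\ge0$ in $K$.
- *Oscillation:* the time factor has modulus one on the contour. Hence $|v|\le1$ on $\mathbb R\times K$.
- *Analyticity:* for $t\ge T$, the mode is bounded and holomorphic in the right half-plane. Hence $v=E_{\lambda_0}$ for $t\ge T$.

For $t<T$ we have $|E_{\lambda_0}|>1$ near the vertex. So $E_{\lambda_0}-v$ is a counterexample.

The spatial bound holds only in an acute wedge. The octant $(0,\infty)^3$, which is the corner of a box, lies in no such wedge.

### 1.2. Weak reflection in time

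Bayraktar and Nadtochiy [1] consider a spectrally negative Lévy process with Laplace exponent $\psi$. Given a function on one side of a barrier, they construct an image on the other side that has the same expectation at all times. They take the Laplace transform in time, substitute $\psi(p)$ for the Laplace variable, continue analytically in $p$, and invert by a Bromwich integral. Closing the contour then places the image on the correct side of the barrier.

Formula (2) resembles this scheme, with $\psi(p)=p\cdot p$ and the barrier $\{t=T\}$. Let $E=\exp(\lambda(T-t)-p\cdot x)$, with $\lambda=-p\cdot p>0$. We call a solution $v$ on $\mathbb R\times\Omega$ an *image* of $E$ if $|v|\le1$ and $v=E$ for $t\ge T$. If $E$ is bounded in $x$ and has an image, backward uniqueness fails.

In several variables, $\lambda$ does not determine $p$, and we exploit this freedom. We apply Cauchy's formula on an analytic disc in the complex characteristic set. Boundary points with $\operatorname{Re}\lambda=0$ are kept, and at every other boundary point we attach a new disc. A Liouville property of the complex null cone allows this branching to continue forever, and we prove that the octant has this property. Our converse result is proved by moving a point mass across a distant barrier in space.

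### 1.3. Prior results

Micu and Zuazua [9] raise the controllability question for general conical domains. The published results for cones can be summarized as follows.

**Proposition 1** ([8, 11, 13]). *Backward uniqueness fails in a cone that lies in a wedge of opening less than $90^\circ$. It holds in a cone that contains a circular cone of opening greater than $99^\circ$, or, if $n=2$, a sector of opening about $95^\circ$.*

Li and Šverák [8] conjecture that the threshold for circular cones is a right angle. They report that Gurarii and Matsaev announced this for (1), without a proof in print. Rüland [11] shows that, in planar sectors wider than a right angle, a bounded solution that vanishes at both ends of a time interval is zero. Neither half of Proposition 1 applies to the octant, whose widest inscribed circular cone has opening about $70.5^\circ$. We show that its dihedral angles, although right, do not give uniqueness, even for solutions that vanish at both ends.

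Several tools are borrowed. The analytic discs come from Poletsky's theorem [10], and chains of discs are the analytic martingales used in [2]. The study of a constant coefficient equation through plurisubharmonic functions on its characteristic variety goes back to Ehrenpreis [3] and Hörmander [6]. Phragmén–Lindelöf theorems for the decay of harmonic functions in space go back to Evgrafov and Chegis [5]. In the last step we use a variant of Vekua's transformation [12].

Section 2.1 formulates the Liouville property, Section 2.2 collects the lemmas, and Section 2.3 states the theorems. Section 3 treats the octant, and Section 4 lists the questions that remain. The longer proofs are in Appendices A and B.

## 2. Weak symmetry in convex cones

### 2.1. Problem formulation

**Assumption 1.** The set $\Omega\subset\mathbb R^n$, $n\ge3$, is a nonempty open convex cone whose closure contains no line.

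We choose coordinates so that $e_1\in\Omega$, except in Theorem 2 and its applications, where the usual coordinates of the octant are used. An *enlargement* of $\Omega$ is a cone that satisfies Assumption 1 and contains $\overline\Omega\setminus\{0\}$. Define
$$\Gamma(\Omega)=\{\eta\in\mathbb R^n:\eta\cdot x>0\text{ for all }x\in\overline\Omega\setminus\{0\}\},$$
$$N=N(\Omega)=\{p\in\mathbb C^n:\ p\cdot p=0,\ \operatorname{Re}p\in\Gamma(\Omega)\}.$$
The equation $p\cdot p=0$ says that $\operatorname{Re}p$ and $\operatorname{Im}p$ are orthogonal and have the same length. Hence $N$ is a connected complex manifold, and $SO(n)$ acts transitively on $S=\{p\cdot p=0,\ |p|=1\}$. Since $\operatorname{Re}p_1>0$ on $N$, the projection $p\mapsto p'=(p_2,\dots,p_n)$ identifies $N$ with a domain in $\mathbb C^{n-1}$.

Plurisuperharmonic functions are lower semicontinuous, and we allow the constant $+\infty$. For $q>1$, consider the following Liouville property.

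**Property $(L_q)$.** Every plurisuperharmonic $\Phi:N\to[0,\infty]$ with $\Phi(rp)=r^q\Phi(p)$ for all $r>0$ is identically $0$ or identically $\infty$.

A *disc* is a map holomorphic near the closed unit disc, and $\oint$ denotes the average over the unit circle. The positive constants $c$ and $C$ may change from line to line. We use two published theorems.

**(P)** (Poletsky [10].) If $g$ is a continuous real function on a domain $U\subset\mathbb C^m$, then $z\mapsto\sup\oint g\circ f$ is plurisuperharmonic. The supremum is over all discs $f$ in $U$ with $f(0)=z$.

**(H)** (Hörmander [7, Theorem 4.4.2].) Let $\phi$ be plurisubharmonic on a pseudoconvex open set in $\mathbb C^m$. Let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form with $\int|\alpha|^2e^{-\phi}<\infty$. Then $\bar\partial y=\alpha$ has a solution with
$$\int|y|^2e^{-\phi}(1+|z|^2)^{-2}\le\int|\alpha|^2e^{-\phi}.$$

### 2.2. A priori estimates

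Assumption 1 is in force throughout. Fix a Lipschitz function $\gamma:S\to[0,1]$, not identically zero, whose support $Q$ is a compact subset of $N$. Put
$$g_b(p)=|p|^b\gamma(p/|p|),\qquad \chi(r)=\min\{1,(r-2)^+\}.$$
The first two lemmas provide one step of the branching contour. Lemmas 1, 3 and 4 are proved in Appendix A.

**Lemma 1.** *Let $(L_q)$ hold. There exist $b\in(1,q)$, $M>1$, a compact set $X\subset N$, and discs $f_p$, Borel in $p\in Q$, such that $f_p(0)=p$ and, on the closed unit disc,*
$$f_p\in X,\qquad M^{-1}\le|f_p|\le M,\qquad |f_p'|\le M.$$
*Moreover,*
$$\oint g_b(f_p)\,\chi(|f_p|)\ge1. \tag{3}$$

Set $f_{rp}=rf_p$ for $r>0$. We call a state $(p,w)\in N\times\mathbb C$ *active* if $0<\operatorname{Re}w\le g_b(p)$, and *terminal* if $\operatorname{Re}w=0$.

**Lemma 2.** *Let $(L_q)$ hold. There is a constant $C_0$ with the following property. For every active state $(p,w)$ there is a function $\omega=\omega_{p,w}$, Borel in $(p,w)$, holomorphic in the unit disc and continuous on its closure, such that*
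$$\omega(0)=w,\qquad |\omega-w|\le C_0|p|^b.$$
*For each $|\zeta|=1$, the state $(f_p(\zeta),\omega(\zeta))$ is either terminal, or active with $|f_p(\zeta)|\ge2|p|$.*

*Proof.* On the unit circle, let $\ell=g_b(f_p)\chi(|f_p|/|p|)$. By (3),
$$\oint\ell\ge|p|^b\ge\operatorname{Re}w.$$
So $\theta=\operatorname{Re}w/\oint\ell$ lies in $(0,1]$. Let $\omega$ be the Schwarz integral with $\operatorname{Re}\omega=\theta\ell$ on the circle and $\omega(0)=w$. The Lipschitz norm of $\ell$ is at most $C|p|^b$, which gives the continuity and the bound. If $\ell(\zeta)=0$, the new state is terminal. Otherwise $|f_p(\zeta)|>2|p|$ and $0<\operatorname{Re}\omega(\zeta)\le g_b(f_p(\zeta))$. ∎

The next two lemmas serve the converse. In both, $\Omega'$ is an enlargement of $\Omega$.

**Lemma 3.** *If $(L_q)$ fails for $\Omega$, there exist $q'>q$ and a smooth plurisuperharmonic function $\Psi$ on $N(\Omega')$ with $c|p|^{q'}\le\Psi\le C|p|^{q'}$.*

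Fix $\eta_0\in\Gamma(\Omega')$. For $a\ge1$, let
$$D_a=\{p\in\mathbb C^n:\operatorname{Re}p\in a\eta_0+\Gamma(\Omega')\},\qquad V=N(\Omega')\cap D_1.$$
The set $V$ is a closed submanifold of a convex domain, so its projection to $\mathbb C^{n-1}$ is pseudoconvex. We identify $V$ with this projection and integrate against Lebesgue measure in $p'$. Let $\mathcal H$ be the space of holomorphic functions on $V$ with
$$\|G\|^2=\int_V|G|^2(1+|p'|^2)^{-n-2}<\infty.$$
Let $\mathcal K$ be the set of functions $k$ that are harmonic in $\Omega'-x_0$, for some $x_0\in\Omega'$, and satisfy $|k|\le Ce^{-c|x|^\rho}$ there, for some $\rho>1$.

**Lemma 4.** *There exist an integer $m$ and a map $\Lambda:\mathcal H\times\mathcal K\to\mathbb C$, linear in its first argument, such that, for all $L\ge0$,*
$$\Lambda(1,k)=k(0),\qquad \Lambda(e^{-Lp_1}G,k)=\Lambda\big(G,k(\cdot+Le_1)\big),$$
$$|\Lambda(G,k)|\le m\|G\|\,\max_{|\beta|\le m}\ \sup_{x\in\overline{\Omega'}}e^{m|x|}|\partial^\beta k(x)|.$$

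### 2.3. Main results

**Theorem 1.** *Let Assumption 1 hold, and let $T>0$.*

- *Let $q>1$ and $\rho=q/(q-1)$. If $(L_q)$ holds, some enlargement of $\Omega$ carries a nonzero harmonic function with $|h(x)|\le Ce^{-c|x|^{\rho'}}$ for some $\rho'>\rho$. If $(L_q)$ fails, no enlargement carries a nonzero harmonic function with $|h(x)|\le Ce^{-c|x|^{\rho}}$.*
- *If $(L_2)$ holds, there exist an enlargement $\Omega'$ and a mode $E$, bounded on $[0,\infty)\times\Omega'$, that has an image in $\Omega'$. In particular, backward uniqueness fails in $\Omega'$ and in $\Omega$.*
- *Property $(L_2)$ holds if and only if, for some enlargement $\Omega'$, equation (1) has a nonzero bounded solution on $\mathbb R\times\Omega'$ that vanishes for $t\le0$ and for $t\ge T$.*

**Theorem 2.** *The octant $(0,\infty)^3$ has property $(L_2)$.*

Theorem 1 is proved in Appendix B, and Theorem 2 in Section 3. For $\delta>0$, let
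$$\Omega_\delta=\{x\in\mathbb R^3:\ x_j+\delta(x_1+x_2+x_3)>0,\ j=1,2,3\}.$$
This cone contains the octant. Its three inner normals have positive scalar products, so every wedge that contains it is obtuse. Every enlargement of the octant contains some $\Omega_\delta$. Since solutions of (1) are real analytic in $x$, we obtain the following.

**Corollary 1.** *There exist $\delta>0$ and $\rho>2$ such that:*

- *$\Omega_\delta$ carries a nonzero harmonic function with $|h(x)|\le Ce^{-c|x|^\rho}$;*
- *for every $T>0$, equation (1) has a nonzero bounded solution on $\mathbb R\times\Omega_\delta$ that vanishes for $t\le0$ and for $t\ge T$.*

*Backward uniqueness fails in every nonempty open subset of $\Omega_\delta\times\mathbb R^{n-3}$, $n\ge3$.*

This covers all orthants of dimension at least three. It also covers the cones of positive definite matrices of size at least three, with the trace scalar product.

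## 3. Examples

We first treat the octant, for which $N=\{p\cdot p=0,\ \operatorname{Re}p_j>0\text{ for }j=1,2,3\}$. The idea is that homogeneity of degree two determines $\Phi$ on two overlapping open sets, and the two formulas disagree.

*Proof of Theorem 2.* Let $\Phi\ge0$ be plurisuperharmonic, homogeneous of degree two and not identically $\infty$. On the convex set
$$\mathcal D=\{(s,z)\in\mathbb C^2:\ \operatorname{Im}s>0,\ 0<\operatorname{Re}z<\operatorname{Re}s\},$$
define, with principal square roots,
$$\Pi(s,z)=\big(\sqrt{s-z}\,\sqrt{s+z},\ -is,\ z\big).$$
This map is homogeneous of degree one. It maps $\mathcal D$ biholomorphically onto $\{p\in N:\operatorname{Re}p_3<-\operatorname{Im}p_2\}$. Put $\varphi=\Phi\circ\Pi$, $s_0=e^{i\pi/4}$ and $A=\varphi(s_0,s_0/2)\in[0,\infty]$. We claim that
$$\varphi(s,z)\ge A\operatorname{Im}s^2\quad\text{on }\mathcal D. \tag{4}$$

Fix $(s_1,z_1)\in\mathcal D$. On the quadrant $\{\operatorname{Re}s>0,\ \operatorname{Im}s>0\}$, consider
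$$Z(s)=\frac s2+iy+\frac{\theta s}{1-i\varepsilon s},\qquad y\in\mathbb R,\quad |\theta|<\tfrac12,\quad \varepsilon>0,$$
with $\theta$ real. Then
$$\frac{\operatorname{Re}Z(s)}{\operatorname{Re}s}=\frac12+\frac{\theta}{|1-i\varepsilon s|^2}\in(0,1),$$
because $|1-i\varepsilon s|\ge1$. So the graph of $Z$ lies in $\mathcal D$. For small $\varepsilon$, we can choose $\theta$, and then $y$, so that $Z(s_1)=z_1$.

The function $\psi(s)=\varphi(s,Z(s))$ is nonnegative and superharmonic, or identically $\infty$. Since $Z(s)-s/2$ is bounded, homogeneity and lower semicontinuity give
$$\liminf_{r\to\infty}\psi(rs_0)/r^2\ge A.$$
Let $0<A_1<A$. The function $\psi-A_1\operatorname{Im}s^2$ is bounded below on the diagonal of the quadrant. It has nonnegative lower limits on the two sides, and it is at least $-A_1|s|^2$. The Phragmén–Lindelöf principle in the two sectors of opening $\pi/4$ shows that it is bounded below on the quadrant. The minimum principle then shows that it is nonnegative. Taking $s=s_1$ and $A_1\uparrow A$ proves (4).

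As $\Phi$ cannot be infinite on an open set, (4) shows that $A<\infty$. The plurisuperharmonic function $\varphi-A\operatorname{Im}s^2$ is nonnegative and vanishes at $(s_0,s_0/2)$. It therefore vanishes on $\mathcal D$, that is,
$$\Phi=-A\operatorname{Im}p_2^2\quad\text{on }\{p\in N:\operatorname{Re}p_3<-\operatorname{Im}p_2\}.$$
The same argument, applied to $\Phi(\bar p_2,\bar p_1,\bar p_3)$, gives a finite constant $B$ such that
$$\Phi=B\operatorname{Im}p_1^2\quad\text{on }\{p\in N:\operatorname{Re}p_3<\operatorname{Im}p_1\}.$$
For all small $z$ with $\operatorname{Re}z>0$, the point $\Pi(s_0,z)$ lies in both sets. At this point the two formulas give
$$A=B\,(1-\operatorname{Im}z^2).$$
Hence $A=B=0$, and $\Phi\equiv0$ by the minimum principle. ∎

Next, we compare the criterion with the elementary geometry of a cone. Let $\rho(\Omega)$ be the supremum of those $\rho$ for which some enlargement carries a nonzero harmonic function bounded by $Ce^{-c|x|^\rho}$. By Theorem 1, $(L_q)$ holds exactly when $\rho(\Omega)>q/(q-1)$.

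Let $\theta_{\rm out}$ be the least opening of a wedge containing $\Omega$. Let $\theta_{\rm in}$ be the largest opening of a circular cone inside $\Omega$, and let the unit vector $e$ be its axis. Then
$$\pi/\theta_{\rm out}\le\rho(\Omega)\le\pi/\theta_{\rm in}. \tag{5}$$
The lower bound comes from the planar functions $\exp(-z^\rho)$. For the upper bound, put $r=(\pi-\theta_{\rm in})/2$. If $p\in N$, the angle between $\operatorname{Re}p$ and $e$ is at most $r$. Since $\operatorname{Im}p$ is orthogonal to $\operatorname{Re}p$ and has the same length, $|\arg(p\cdot e)|\le r$. So $\operatorname{Re}(p\cdot e)^q$ violates $(L_q)$ for $q=\pi/(2r)$.

The two bounds in (5) agree for circular cones. For the octant, both are strict:
$$2<\rho\big((0,\infty)^3\big)<\frac{\pi}{2\arcsin(1/\sqrt3)}\approx2.55.$$
The first inequality is Theorem 2. For the second, we have $e=(1,1,1)/\sqrt3$ and $\cos r=1/\sqrt3$. On $\overline N\cap\{|p|=\sqrt2\}$, the value $\arg(p\cdot e)=\pm r$ is attained only at $(1,\pm i/\sqrt2,\pm i/\sqrt2)$ and its permutations. At these points, the function $\mu(p)=p_1p_2p_3/(p\cdot e)^3$ has imaginary part $\pm\frac12\sin3r$, and $\sin3r>0$. By compactness, for small $\varepsilon>0$ the function $Y=(p\cdot e)e^{-\varepsilon\mu}$ satisfies $|\arg Y|\le r'$ on $N$, for some $r'<r$. So $\operatorname{Re}Y^q$ violates $(L_q)$ for $q=\pi/(2r')$.

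## 4. Summary and extensions

Backward uniqueness fails in the octant and in some trihedral cones with obtuse dihedral angles. For convex cones in dimension three or more, it is therefore not decided by comparing the narrowest enclosing wedge with a right angle. Property $(L_q)$ determines the maximal order of decay of harmonic functions near a convex cone. Property $(L_2)$ determines when a bounded solution can start from rest and return to rest there.

Three questions remain. First, Poletsky's theorem is not quantitative, so we have no numerical values for $\delta$ and $\rho$ in Corollary 1. Second, we have shown that $(L_2)$ is sufficient for the failure of backward uniqueness, but not that it is necessary. In particular, we make no claim about the conjecture of [8] for circular cones. Third, we do not know whether every compactly supported initial datum in the octant can be brought to rest by a bounded control.

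## Appendix A

*Proof of Lemma 1.* Let $\Phi(p)$ be the supremum of $\oint g_q\circ f$ over the discs $f$ in $N$ with $f(0)=p$. By (P), $\Phi$ is plurisuperharmonic. It is homogeneous of degree $q$, and $\Phi\ge g_q$. So $(L_q)$ gives $\Phi\equiv\infty$.

For each $p\in Q$, choose a disc $f$ with $f(0)=p$ and $\oint g_q\circ f>3^q+2$. Since $g_q(f)(1-\chi(|f|))\le3^q$, we have
$$\oint g_q(f)\chi(|f|)>2.$$
For $\tilde p\in S$ near $p$, choose a rotation $R(\tilde p)$, continuous in $\tilde p$, with $R(p)=I$ and $R(\tilde p)p=\tilde p$. If $\tilde p$ lies in a small enough neighborhood of $p$, the discs $R(\tilde p)f$ map the closed unit disc into a fixed compact subset of $N$. They also satisfy (3) for all $b$ close enough to $q$. Cover $Q$ by finitely many such neighborhoods, take a subordinate Borel partition, and fix a common $b\in(1,q)$. ∎

*Proof of Lemma 3.* Let $\Phi$ violate $(L_q)$. Then $\Phi$ is strictly positive and locally integrable. The set $\overline{N(\Omega')}\cap S$ is a compact subset of $N$.

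Average $\Phi(Rp)$ against a smooth probability density on $SO(n)$, supported near the identity. Since $SO(n)$ is transitive on $S$, the average $\Phi_1$ is smooth on a conic neighborhood of this compact set in the null cone. It is also positive, plurisuperharmonic and homogeneous of degree $q$.

For small $\varepsilon>0$, the function $\Phi_1-\varepsilon|p|^q$ is positive on the compact set and has a negative definite Levi form there. Both properties persist for
$$\Psi=|p|^{q'-q}\big(\Phi_1-\varepsilon|p|^q\big)$$
if $q'>q$ is close to $q$. Homogeneity gives the claim. ∎

*Proof of Lemma 4.* The set $D_{a+1}$ lies at a positive distance from $\partial D_a$, and $\operatorname{Re}p_1\ge c$ on $D_1$.

*Inversion.* Let $F$ be holomorphic in $D_a$, with $|F|\le A(1+|p|)^d$. Choose a basis $v_1,\dots,v_n$ of $\mathbb R^n$ inside $\Omega'$, and put $\vartheta(p)=\prod_j(p\cdot v_j)^{d+n+1}$. Then $|\vartheta|\ge c(1+|p|)^{d+n+1}$ on $D_1$. By Cauchy's theorem, the Bromwich integral
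$$f(x)=(2\pi)^{-n}\int_{\mathbb R^n}\frac F\vartheta(\eta+i\xi)\,e^{(\eta+i\xi)\cdot x}\,d\xi$$
does not depend on $\eta\in a\eta_0+\Gamma(\Omega')$. Hence $|f|\le CAe^{C|x|}$. If $x\notin\overline{\Omega'}$, we can let $\eta\cdot x\to-\infty$, so $f(x)=0$.

The distribution $\mu_F=\vartheta(\partial)f$ is supported in $\overline{\Omega'}$ and has Laplace transform $F$. Thus $\mu_1$ is the unit mass at $0$, and $\mu_{(p\cdot p)F}=\Delta\mu_F$. Multiplication of $F$ by $e^{-Lp_1}$ translates $\mu_F$ by $Le_1$.

By interior estimates, all derivatives of a function $k\in\mathcal K$ decay faster than every exponential on a uniform neighborhood of $\overline{\Omega'}$. So $\mu_F$ acts on $k$, and $\langle\mu_F,k\rangle=\int f\,\vartheta(-\partial)k$.

*Extension.* Let $G\in\mathcal H$, and let $\varepsilon>0$ be small. If $p\in D_2$ and $|p\cdot p|<\varepsilon$, then
$$\big(p_1\sqrt{1-p\cdot p/p_1^2},\ p'\big)$$
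is within $C\varepsilon$ of $p$ and lies in $V$. So $G(p')$ is defined at such points. Choose $\sigma\in C_c^\infty(\{|z|<\varepsilon\})$ equal to $1$ near $0$. The form
$$\alpha=\frac{G(p')\,\bar\partial[\sigma(p\cdot p)]}{p\cdot p}$$
is smooth and closed on $D_2$, and $|\alpha|\le C|p||G(p')|$. For fixed $p'$, its support in $p_1$ has bounded area. Hence
$$\int_{D_2}|\alpha|^2(1+|p|^2)^{-n-3}\le C\|G\|^2.$$
Solve $\bar\partial y=\alpha$ by (H), and set
$$F=\sigma(p\cdot p)G(p')-(p\cdot p)\,y.$$
Then $F$ is holomorphic on $D_2$ and equals $G$ on the null cone. Moreover, $\int_{D_2}|F|^2(1+|p|^2)^{-n-7}\le C\|G\|^2$. The mean value inequality gives
$$|F|\le C\|G\|(1+|p|)^{n+7}\quad\text{on }D_3. \tag{6}$$

*Division.* Suppose that $F$ is holomorphic, has polynomial growth on $D_3$ and vanishes on the null cone. Then $F/(p\cdot p)$ is holomorphic on $D_3$.

For $p\in D_4$, the function $z\mapsto(p+ze_1)\cdot(p+ze_1)$ is a monic quadratic. So its modulus is at least $(\varepsilon/10)^2$ on some circle $|z|=r\le\varepsilon$. By the maximum principle, $F/(p\cdot p)$ has polynomial growth on $D_4$. Therefore $\mu_F=\Delta\mu_{F/(p\cdot p)}$, and $\mu_F$ annihilates $\mathcal K$.

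We may now define $\Lambda(G,k)=\langle\mu_F,k\rangle$, where $F$ is any holomorphic extension of $G$ with polynomial growth on $D_3$. The two identities follow from the properties of $\mu_F$, and the estimate follows from (6). ∎

## Appendix B

*Proof of Theorem 1.* Steps 1 and 2 construct the image and the harmonic function. Step 3 proves the nonexistence statement, and Step 4 proves the last assertion.

*Step 1.* Assume $(L_q)$. Let $\kappa\in\{0,1\}$, where $\kappa=1$ is allowed only if $q=2$. Choose $P_0$ with $g_b(P_0)>0$, and put $W_0=g_b(P_0)$. Let $\zeta_1,\zeta_2,\dots$ be independent and uniform on the unit circle. Define a Markov chain by
$$(P_{j+1},W_{j+1})=\big(f_{P_j}(\zeta_{j+1}),\ \omega_{P_j,W_j}(\zeta_{j+1})\big)$$
if $(P_j,W_j)$ is active, and let terminal states be absorbing. Let $\tau\le\infty$ be the first index at which the state is terminal.

By Lemma 2, $|P_j|\ge2|P_{j-1}|$ for $1\le j<\tau$. By induction, $|W_j|\le\max\{1,C_0\}|P_j|^b$ for $j<\tau$. Hence every point $(p,w)$ of every disc used by the chain satisfies
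$$p\in(0,\infty)X,\qquad |p|\ge|P_0|/M,\qquad |w|\le C|p|^b, \tag{7}$$
with $C$ independent of $P_0$.

Since $X$ is compact, there exist an enlargement $\Omega'$ and $c_0>0$ such that
$$\operatorname{Re}p\cdot x\ge2c_0|p||x|\qquad\text{for }p\in(0,\infty)X,\ x\in\Omega'.$$
In particular, $|p_1|\ge2c_0|p|$. Define
$$\xi(p,w)=\big(p_1\sqrt{1-\kappa w/p_1^2},\ p'\big),\qquad E(p,w)=\exp\big(w(T-t)-\xi(p,w)\cdot x\big).$$
If $\kappa=1$, then $b<2$. By (7), we can then take $|P_0|$ so large that $|w/p_1^2|\le1/2$ and $|\xi-p|\le c_0|p|$ on all the discs.

In both cases $\xi\cdot\xi=-\kappa w$, so $\Delta E=\kappa\,\partial_tE$. Moreover,
$$|E(p,w)|\le\exp\big((T-t)\operatorname{Re}w-c_0|p||x|\big),\qquad x\in\Omega'. \tag{8}$$
Fix $(t,x)$ and write $E_j=E(P_j,W_j)$. Each $E_j$ is bounded. By the mean value property on the discs, $(E_j)$ is a martingale.

*Step 2.* Define
$$v(t,x)=\mathbb E[E_\tau;\ \tau<\infty],\qquad u=E_0-v.$$
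Since $\operatorname{Re}W_\tau=0$, (8) gives $|v|\le1$ on $\mathbb R\times\Omega'$. By (7) and (8), each derivative of $E_\tau$ in $(t,x)$ is bounded by a constant when $x$ stays away from $0$. So $v$ is smooth and $\Delta v=\kappa\,\partial_tv$. For $t<T$, we have $|E_0|\to e^{W_0(T-t)}>1$ as $x\to0$. Hence $u(t,\cdot)\not\equiv0$.

Let $L\ge|P_0|$. Let $J$ be the first index at which the state is terminal or $|P_j|\ge L$. This stopping time is bounded, so $E_0=\mathbb E\,E_J$. Subtracting $v$ gives
$$u=\mathbb E[E_J;\ J<\tau]-\mathbb E[E_\tau;\ J<\tau<\infty].$$
On $\{J<\tau\}$, we have $L\le|P_J|\le ML$ and $0<\operatorname{Re}W_J\le(ML)^b$. If also $\tau<\infty$, then $|P_\tau|\ge L/M$. By (8),
$$|u(t,x)|\le2\exp\big((T-t)^+(ML)^b-c_0L|x|/M\big). \tag{9}$$

Take $\kappa=1$. For $t\ge T$, letting $L\to\infty$ in (9) gives $u=0$. So $v$ is an image of the mode $E_0$, which proves the second assertion.

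Take $\kappa=0$, and let $h=u(T-1,\cdot)$. This function is bounded, harmonic and nonzero. For large $|x|$, choose $L=\varepsilon|x|^{1/(b-1)}$ in (9), with a small $\varepsilon>0$. This gives $|h(x)|\le Ce^{-c|x|^{\rho'}}$, with $\rho'=b/(b-1)>\rho$.

*Step 3.* Suppose that $(L_q)$ fails. Let $h$ be harmonic in an enlargement $\Omega'$, with $|h|\le Ce^{-c|x|^\rho}$. Take $q'$ and $\Psi$ from Lemma 3, and recall that $|p'|\le|p|\le\sqrt2|p'|$ on $V$.

For $r\ge1$, let $\sigma_r(p')$ be a smooth cutoff that equals $1$ for $|p'|\le r$, vanishes for $|p'|\ge2r$, and has gradient at most $C/r$. Put $\varepsilon=r^{-q'}$. The weight
$$\phi=-2\varepsilon\Psi+n\log(1+|p'|^2)$$
is plurisubharmonic on $V$, and $\int_V|\bar\partial\sigma_r|^2e^{-\phi}\le Cr^{-4}$. By (H), there is $y_r$ with
$$\bar\partial y_r=\bar\partial\sigma_r,\qquad \|y_re^{\varepsilon\Psi}\|\le Cr^{-2}.$$
So $G_r=\sigma_r-y_r$ belongs to $\mathcal H$, satisfies $\|G_re^{\varepsilon\Psi}\|<\infty$, and tends to $1$ in $\mathcal H$ as $r\to\infty$.

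Fix $x_0\in\Omega'$ and let $k=h(x_0+\cdot)$. We now move $G_r$ across a barrier at distance $L\ge1$. Since $\Psi\ge c|p|^{q'}$,
$$\|e^{Lp_1}G_r\|\le C_r\sup_{s\ge0}e^{Ls-c\varepsilon s^{q'}}\le C_r\exp\big(C_rL^{q'/(q'-1)}\big).$$
For $x\in\overline{\Omega'}$ we have $|x+Le_1|\ge c(|x|+L)$. So Lemma 4 and interior estimates give
$$|\Lambda(G_r,k)|=\big|\Lambda\big(e^{Lp_1}G_r,\ k(\cdot+Le_1)\big)\big|\le C_r\exp\big(C_rL^{q'/(q'-1)}-cL^\rho\big).$$
As $q'/(q'-1)<\rho$, letting $L\to\infty$ shows that $\Lambda(G_r,k)=0$. Letting $r\to\infty$ gives $h(x_0)=\Lambda(1,k)=0$. This completes the first assertion.

*Step 4.* Let $u$ be a nonzero bounded solution on $\mathbb R\times\Omega'$ that vanishes for $t\notin(0,T)$. Put $d(x)=\operatorname{dist}(x,\partial\Omega')$. Since $u(0,\cdot)=0$, the ratio $|u(t,x)|/\sup|u|$ is at most the probability that Brownian motion with generator $\Delta$ leaves a ball of radius $d(x)$, started at its center, by time $T$. This probability is at most $Ce^{-cd(x)^2}$. So $|u|\le Ce^{-c|x|^2}$ on a smaller enlargement, where $u$ is still nonzero by analyticity.

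The moments $m_j(x)=\int_0^Tt^ju(t,x)\,dt$ satisfy $\Delta m_0=0$ and $\Delta m_j=-jm_{j-1}$. The first one that does not vanish identically is harmonic and has Gaussian decay. By Step 3, $(L_2)$ holds.

Conversely, assume $(L_2)$. Let $h_0$ be the harmonic function of Step 2, of order $\rho'>2$. For $j\ge1$, define the harmonic functions
$$h_j(x)=-\frac1{(j-1)!}\int_1^\infty(1-s)^{j-1}s^{n/2-1}h_0(sx)\,ds.$$
Integration by parts gives $(x\cdot\nabla+n/2+j-1)h_j=h_{j-1}$. Hence the functions
$$v_j=\frac{|x|^{2j}h_j}{4^jj!}$$
satisfy $\Delta v_0=0$ and $\Delta v_j=v_{j-1}$. For $|x|\ge1$ and $j\ge1$,
$$|v_j(x)|\le\frac C{j!\,(j-1)!}\int_1^\infty(s|x|)^{2j+n}e^{-c(s|x|)^{\rho'}}\frac{ds}{s^2}\le C^{j+1}(j!)^{2/\rho'-2}.$$
Choose $\beta$ with $1<\beta<2-2/\rho'$. Choose a Gevrey function $\varphi\in C_c^\infty(0,T)$ that equals $1$ on some interval and satisfies $|\varphi^{(j)}|\le C^{j+1}(j!)^\beta$. The series
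$$u(t,x)=\sum_{j\ge0}\varphi^{(j)}(t)\,v_j(x)$$
converges uniformly for $x\in\Omega'$, $|x|\ge1$. The operator $\partial_t-\Delta$ maps its $j$th partial sum to $\varphi^{(j+1)}v_j$, which tends to zero uniformly. So $u$ is a bounded solution of (1) in the sense of distributions, and therefore a smooth one. It vanishes for $t\notin(0,T)$ and equals $h_0$ on the interval where $\varphi=1$. Finally, choose $x_0\in\Omega'$ such that $x_0+\Omega'$ does not meet the closed unit ball. Then $u(t,x_0+x)$ is the required solution on $\mathbb R\times\Omega'$. ∎
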